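\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title[From strings to curve-shortening through singularities]{From relativistic strings to the curve-shortening flow, globally in time and through singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brenier and Duan observed that the change of time $\theta=t^2/2$ formally turns the Nambu-Goto string into the curve-shortening flow. We make this derivation rigorous and global, in any codimension. A closed string of arbitrary rectifiable shape, which is repeatedly stopped and released, converges in the quadratic time to the curve-shortening flow, through all singularities, as the flights become short. For flights of random duration we get a first order error bound. For the string with friction $\beta$ we get the optimal bound $CE_0/\beta$, where $E_0$ is the initial energy and $C$ is a universal constant. Both bounds are uniform in time. Errors are measured by the area of spanning annuli.
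\end{abstract}
\maketitle

\section*{Introduction}

Let $X_0$ be a closed curve in $\R^d$, parameterized by arclength. Released from rest, the Nambu-Goto string of shape $X_0$ moves by d'Alembert's formula
\begin{equation}\label{dalembert}
A_tX_0(s)=\tfrac12\big(X_0(s+t)+X_0(s-t)\big).
\end{equation}
In \cite{BD}, Brenier and Duan wrote the string equation in the time $\theta=t^2/2$, dropped the terms of order $\theta$, and found the curve-shortening flow
\begin{equation}\label{csf}
\partial_\theta X=\frac1{|\partial_sX|}\partial_s\Big(\frac{\partial_sX}{|\partial_sX|}\Big).
\end{equation}
This derivation is formal. It is also limited to short times, since (\ref{dalembert}) is periodic in $t$. To reach a finite $\theta$ one has to remove kinetic energy, either by stopping the string from time to time or by friction. The purpose of this paper is to prove that both procedures lead to (\ref{csf}), for all times. Since (\ref{csf}) develops singularities, we first say what the limit is.

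\begin{definition}\label{def}
A loop is a Lipschitz map $X:\R/L\mathbb Z\to\R^d$. For two loops, with periods rescaled to $1$, we set
$$
\A(X,Y)=\inf\int_0^1\!\!\int_0^1|\partial_r\Gamma\wedge\partial_s\Gamma|\,ds\,dr,
$$
over all Lipschitz homotopies $\Gamma$ from $X$ to $Y$, and we identify loops at distance zero. For smooth $X$, we call $S_\theta X$ the limit for $\A$, as $\epsilon\to0$, of the solution of
\begin{equation}\label{ramp}
\partial_\theta X=\frac{\partial_s^2X}{\epsilon^2+|\partial_sX|^2}
\end{equation}
starting from $X$. We extend $S_\theta$ to all loops by continuity.
\end{definition}

Equation (\ref{ramp}) describes the ``ramps'' of Altschuler and Grayson \cite{AG}; see also \cite{De} for weak solutions in higher codimension. Perelman \cite[\S2.4]{Pe} estimated the least area between two ramps; in flat space it does not increase. A variant of this estimate shows that $S_\theta$ is a well-defined contraction semigroup which extends the classical flow (Appendix 1). By Stokes' formula,
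\begin{equation}\label{stokes}
\Big|\int_X\omega-\int_Y\omega\Big|\le\|d\omega\|_\infty\,\A(X,Y)
\end{equation}
for every smooth $1$-form $\omega$. So $\A$ controls the Eulerian field $B=\int\delta(x-X)\partial_sX\,ds$ of \cite{BD}.

Given durations $h_0,h_1,\dots>0$, we define the \emph{stopped string} by
$$
X_{n+1}=A_{h_n}X_n\ \hbox{ reparameterized by arclength},\qquad \theta_n=\sum_{j<n}\frac{h_j^2}2 .
$$
Each flight is an exact conservative motion, timed by the quadratic clock. We denote by $L_n$ the length of $X_n$.

\begin{theorem}\label{th1}
Let $X_0$ be any rectifiable closed curve in $\R^d$, and let $T,\varepsilon>0$. There is $h>0$ such that, for every choice of durations $h_n\le h$,
$$
\A(X_n,S_{\theta_n}X_0)\le\varepsilon\quad\hbox{whenever }\theta_n\le T .
$$
\end{theorem}

The main obstacle is resonance. The operator $A_h$ does not damp wiggles of period $h$, and wiggles change the macroscopic motion of a string \cite{Br,BHNO}. For this reason $h$ cannot be chosen in terms of $L_0,T,\varepsilon$ alone (see the remark that ends Section \ref{sec2}). Random durations remove the resonances.

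\begin{theorem}\label{th2}
If the $h_n$ are independent and uniformly distributed in $[0,h]$, then, with a universal constant $C$,
$$
\E\,\sup_{n\ge0}\A(X_n,S_{\theta_n}X_0)\le CL_0h .
$$
\end{theorem}

Next we consider Vilenkin's equations \cite{Vi} for a closed string $X(t,\sigma)$ with energy density $\rho>0$ and friction $\beta>0$:
\begin{equation}\label{friction}
\begin{gathered}
\partial_t(\rho\,\partial_tX)+\beta\rho\,\partial_tX=\partial_\sigma\Big(\frac{\partial_\sigma X}\rho\Big),\qquad
\partial_t\rho=-\beta\rho|\partial_tX|^2,\\
\partial_tX\cdot\partial_\sigma X=0,\qquad|\partial_tX|^2+\rho^{-2}|\partial_\sigma X|^2=1 .
\end{gathered}
\end{equation}
The derivative $\partial_\sigma X$ may vanish, so cusps are allowed.

\begin{theorem}\label{th3}
For all smooth periodic initial data satisfying the two constraints, (\ref{friction}) has a global smooth solution. With $E_0=\int\rho(0,\sigma)d\sigma$ and a universal constant $C$,
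$$
\sup_{t\ge0}\A\big(X(t),S_{t/\beta}X(0)\big)\le\frac{CE_0}\beta .
$$
\end{theorem}

The data need not be well prepared, and $C$ does not depend on $d$. The order $1/\beta$ is attained by a circle in $\R^3$.

We know of no earlier convergence result for strings beyond the first singularity of the flow. The friction dominated regime is studied in physics through special solutions and averaged models \cite{GS,MS}. The relative entropy method, used in \cite{BD} for weak-strong uniqueness and in \cite{LT} for high friction limits, requires a smooth limit. Theorem \ref{th1} is a product formula of Chernoff type, but the abstract theory \cite{BP} requires a stability estimate for the step map, which we do not have. The related planar schemes of \cite{CDK,KS} rest on a comparison principle, which is not available here.

Our proofs use the stability of the limit flow only. In Section \ref{sec1} we compare $S_\theta$ with the linear heat equation. Section \ref{sec2} treats the stopped string; its main point is that the length hidden in wiggles is almost nonincreasing. Section \ref{sec3} treats friction.

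\section{Curve-shortening and the linear heat equation}\label{sec1}

\subsection{The area distance and the flow}
Integrals and $L^p$ norms of periodic functions are taken over one period, and $c,C$ are positive universal constants. The pseudo-distance $\A$ vanishes between $X$ and $X\circ\varphi$, for $\varphi$ Lipschitz of degree one, and between constant loops. It is unchanged if $\R^d$ is placed in a larger Euclidean space. The affine homotopy gives, for loops with the same period,
\begin{equation}\label{affine}
\A(X,Y)\le\int|X-Y|\max(|X'|,|Y'|)\,ds .
\end{equation}
The following facts are proved in Appendix 1.

\begin{proposition}\label{flow}
The maps $S_\theta$ are well defined and form a semigroup. They increase neither $\A$ nor the length, commute with parabolic rescaling and with the inclusion $\R^d\subset\R^{d+2}$, and agree with (\ref{csf}) as long as it has a smooth solution. If $Z(\theta)$ is a smooth family of immersed loops with curvature vector $k$, then
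\begin{equation}\label{residual}
\A(Z(\tau),S_\tau Z(0))\le\int_0^\tau\!\!\int|(\partial_\theta Z-k)\wedge\partial_sZ|\,ds\,d\theta .
\end{equation}
\end{proposition}

\subsection{Comparison with the heat equation}
We call a loop \emph{admissible} if $|X'|\le1$. Let $G_\tau$ denote both the operator $e^{\tau\partial_s^2}$ and its kernel on $\R$. For admissible $X$ we set
$$
e_\tau(X)=\int\big(1-|G_\tau X'|^2\big)ds=e_0(X)+\sum_\xi(1-e^{-2\tau\xi^2})|\widehat{X'}(\xi)|^2,
$$
where Fourier series are normalized to be unitary. This is a nonnegative concave function of $\tau$, with derivative $2\|G_\tau X''\|_2^2$. In particular
\begin{equation}\label{concave}
2\tau\|G_\tau X''\|_2^2\le e_\tau(X),\qquad e_\tau(X)\le e_{\tau'}(X)+2\tau\|G_{\tau'}X''\|_2^2\quad(\tau,\tau'>0).
\end{equation}

\begin{lemma}\label{heat}
If $X$ is admissible and $0\le\theta\le\ell^2$, then
$$
\A(S_\theta G_{\ell^2}X,G_{\ell^2+\theta}X)\le C\ell\,e_{\ell^2}(X).
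$$
\end{lemma}

\begin{proof}
We rescale so that $\ell=1$. If the period $L$ is at most $1$, all frequencies of $X'$ satisfy $|\xi|\ge2\pi$, so $e_1\ge L/2$. Both loops have length at most $L$, hence lie within $L^2\le2e_1$ of a constant loop.

Let $L>1$. The loop $G_\tau X$ need not be immersed, so we add a rotating component in two extra dimensions. (This localizes a device of H\"attenschweiler, see \cite[Corollary 1.4 and its footnote, or \S1.4]{Su}.) Pick $\nu\in[2\pi,4\pi]\cap\frac{2\pi}L\mathbb Z$ and set, for $1\le\tau\le2$,
$$
w_\tau=1-|G_\tau X'|^2,\qquad\zeta=e^{i\nu s}G_1w_3,\qquad Z(\tau)=(G_\tau X,\zeta)\in\R^d\times\mathbb C,
$$
with $w_3$ given by the same formula. The functions $\zeta,\zeta',\zeta''$ are bounded by $C$, and their $L^1$ norms are at most $Ce_3\le3Ce_1$. Since $(\partial_\tau-\partial_s^2)w\ge0$, we have $|\zeta'|\ge G_1w_3\ge G_{4-\tau}w_\tau$. Since $w_\tau\ge0$ and $|\partial_sw_\tau|\le C$, the last quantity is at least $c$ wherever $w_\tau\ge1/2$. Thus $c\le|\partial_sZ|\le C$ and $|\partial_s^2Z|\le C$. Up to a tangential vector,
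$$
\partial_\tau Z-k=(1-|\partial_sZ|^{-2})\partial_s^2Z-(0,\zeta''),
$$
which is bounded by $C(w_\tau+|\zeta'|+|\zeta''|)$. So (\ref{residual}) gives $\A(Z(1+\theta),S_\theta Z(1))\le Ce_1$. By (\ref{affine}), $\A(Z(\tau),G_\tau X)\le Ce_1$. We conclude since $S_\theta$ is a contraction.
\end{proof}

\subsection{Reparameterization and convolution}
Let $X$ be admissible with period $L$ and length $L-D$. Write $X=\tilde X\circ\varphi$, where $\tilde X$ has unit speed and $\varphi'=|X'|$. Set
$$
\mu=1-|X'|,\qquad\delta(s,y)=y-\varphi(s+y)+\varphi(s)=\int_s^{s+y}\mu .
$$
Then $\int\mu=D$ and
\begin{equation}\label{delta}
\int|\delta(s,y)|\,ds=D|y|,\qquad|\delta(s,y)|\le D(1+|y|/L).
\end{equation}
As $|\tilde X(\varphi(s)+y)-X(s+y)|\le|\delta(s,y)|$, every Schwartz kernel $K$ satisfies
\begin{equation}\label{comm}
|(K*\tilde X)(\varphi(s))-K*X(s)|\le\int_\R|K(-y)||\delta(s,y)|\,dy .
\end{equation}
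The right-hand side has $L^1$ norm $D\int_\R|yK|$. Applying this to $K'$ and using $\varphi'\le1$, we get
\begin{equation}\label{comm1}
\|K*\tilde X'\|_1\le\|K*X'\|_1+D[K],\qquad[K]:=\int_\R\big(|K|+|yK'|\big)dy .
\end{equation}

\section{Analysis of the stopped string}\label{sec2}

\subsection{An error formula}
Write $A_{h_n}X_n=X_{n+1}\circ\varphi_n$ as above, and $D_n=L_n-L_{n+1}$. (If some $X_n$ is constant, so are the following ones, and integrals over them are zero.) We have $\sum D_n\le L_0$ and
\begin{equation}\label{drop}
2D_n\ge\int\big(1-|A_{h_n}X_n'|^2\big)ds=\sum_\xi\sin^2(h_n\xi)|\widehat{X_n'}(\xi)|^2 .
\end{equation}
Fix $\ell>0$. By Taylor's formula,
$$
\|(A_{h_n}-G_{h_n^2/2})G_{\ell^2}X_n\|_1\le\lambda_n:=h_n^4\|\partial_s^4G_{\ell^2}X_n\|_1\le Ch_n^4\ell^{-3}L_0 .
$$
Let $p\le q$ with $\theta_q-\theta_p\le\ell^2$, and put $Z_n=G_{\ell^2+\theta_q-\theta_n}X_n$ for $p\le n\le q$. Together with (\ref{comm}), the last estimate yields
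\begin{equation}\label{block}
\|Z_{n+1}\circ\varphi_n-Z_n\|_1\le C\ell D_n+\lambda_n .
\end{equation}
By (\ref{affine}), this also bounds $\A(Z_{n+1},Z_n)$. So Lemma \ref{heat} gives
$$
\A(G_{\ell^2}X_q,S_{\theta_q-\theta_p}G_{\ell^2}X_p)\le C\ell\,e_{\ell^2}(X_p)+\sum_{p\le n<q}(C\ell D_n+\lambda_n).
$$
Such errors add up, since $S$ is a contraction semigroup. Also $\A(X_n,G_{\ell^2}X_n)\le C\ell L_0$. Hence, whenever $0=p_0\le\dots\le p_J=n$ and $\theta_{p_{j+1}}-\theta_{p_j}\le\ell^2$,
\begin{equation}\label{error}
\A(X_n,S_{\theta_n}X_0)\le C\ell L_0+C\ell\sum_{j<J}e_{\ell^2}(X_{p_j})+\sum_{i<n}\lambda_i .
\end{equation}

\subsubsection*{Proof of Theorem \ref{th2}}
We rescale so that $h=1$ and use (\ref{error}) with $\ell=1$, $p_j=j$. Since $h_n$ is independent of $X_n$ and $\E\sin^2(h_n\xi)\ge c\min(1,\xi^2)$, (\ref{drop}) gives $\E\,e_1(X_n)\le C\,\E D_n$. Thus $\E\sum e_1(X_n)\le CL_0$.

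For $j\le n$, let $K_{j,n}=A_{h_j}\cdots A_{h_{n-1}}G_1'''$, with $K_{n,n}=G_1'''$. By (\ref{comm1}),
$$
\|K_{j+1,n}*X_{j+1}'\|_1\le\|K_{j,n}*X_j'\|_1+D_j[K_{j+1,n}],
$$
and therefore $\lambda_n\le L_0[K_{0,n}]+\sum_{j<n}D_j[K_{j+1,n}]$. Now $D_j$ is independent of $K_{j+1,n}$, and Appendix 2 shows that
\begin{equation}\label{kernel1}
\E[K_{j,n}]\le C(1+n-j)^{-3/2}.
\end{equation}
So $\E\sum\lambda_n\le CL_0$, which ends the proof.\qed

\subsection{The hidden length}
For deterministic durations, (\ref{drop}) does not control $e_{\ell^2}$, because $\sin(h_n\xi)$ has nonzero roots. We must show that wiggles are never created, even at singularities. For $0<\eta<1$ and admissible $X$, we introduce
$$
F(u)=\sqrt{1+\eta^2-|u|^2},\qquad H_\tau(X)=\int F(G_\tau X')\,ds .
$$
On the unit ball, $F$ is concave, and its first two derivatives are bounded by a constant $C_\eta$ depending only on $\eta$. An integration by parts gives
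\begin{equation}\label{dH}
0\le\partial_\tau H_\tau(X)\le C_\eta\|G_\tau X''\|_2^2 .
\end{equation}
We prove two estimates. The first applies when the string is nearly straight at scale $\ell$, as measured by
$$
N(X)=\|X-G_{\ell^2}X\|_\infty+\ell^2\|G_{\ell^2}X''\|_\infty .
$$

\begin{lemma}\label{step}
If $L_n\ge\ell$ and $D_n\le\ell/2$, then $N(X_{n+1})\le N(X_n)+CD_n$ and
$$
H_{\ell^2}(X_{n+1})\le H_{\ell^2}(X_n)+C_\eta\frac{N(X_n)+D_n}\ell\,D_n .
$$
\end{lemma}

\begin{proof}
We rescale so that $\ell=1$, and write $G,H,N,D$ for $G_1,H_1,N(X_n),D_n$. Let $X=A_{h_n}X_n$, with $\varphi,\mu,\delta$ as in Section \ref{sec1}. By convexity $N(X)\le N$, and the first claim follows from (\ref{delta}) and (\ref{comm}) with $K=G,G''$. Set
$$
u=G*X',\qquad\tilde u=(G*X_{n+1}')\circ\varphi,\qquad g=G*\mu .
$$
Then $\|g\|_1=D$, $\|g\|_\infty\le CD$, $|u'|\le N$, and $|\tilde u-u|\le CD$ by (\ref{comm}).

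\emph{The flight.} Let $\mathrm{Var}_s f=G*|f|^2(s)-|G*f(s)|^2$. Its square root is a seminorm, so $f\mapsto\int(\eta^2+\mathrm{Var}_sf)^{1/2}ds$ is convex and translation invariant. This functional is therefore not increased by $A_{h_n}$. At $f=X_n'$ it equals $H(X_n)$. Thus
$$
\int\sqrt{F(u)^2-q}\le H(X_n),\qquad 0\le q=G*(1-|X'|^2)\le2g .
$$
Since $1-\sqrt{1-x}\le(x+x^2)/2$ on $[0,1]$, we obtain
\begin{equation}\label{flight}
\int F(u)\le H(X_n)+\int\frac g{F(u)}+C_\eta D^2 .
\end{equation}

\emph{The stop.} A change of variable gives $\tilde u(s)=\int_\R G(y-\delta(s,y))X'(s+y)dy$. By (\ref{delta}), $|\delta|\le(1+|y|)/2$ and $\int\delta^2ds\le D^2|y|(1+|y|)$. So, up to an error of $L^1$ norm at most $CD^2$,
$$
\tilde u(s)-u(s)=-\int_\R G'(y)\delta(s,y)X'(s+y)\,dy .
$$
Write $X'(s+y)=u(s)+\partial_y\chi$, where $\chi=X(s+y)-X(s)-yu(s)$ satisfies $|\chi|\le N(2+y^2)$. Since $\partial_y\delta=\mu(s+y)$, integration by parts turns the right-hand side into
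$$
g(s)u(s)+\int_\R\big(G''(y)\delta(s,y)+G'(y)\mu(s+y)\big)\chi\,dy .
$$
Hence $\|\tilde u-u-gu\|_1\le C(N+D)D$. Since $F$ is concave and $\nabla F=-u/F$,
$$
\int F(\tilde u)\le\int F(u)-\int\frac{g|u|^2}{F(u)}+C_\eta(N+D)D .
$$
Moreover $|F(\tilde u)-G*F(u)|\le C_\eta(N+D)$, so that
$$
\int F(\tilde u)\mu\ge\int F(u)g-C_\eta(N+D)D .
$$
We subtract, and use $|u|^2+F(u)^2\ge1$:
$$
H(X_{n+1})=\int F(\tilde u)(1-\mu)\le\int F(u)-\int\frac g{F(u)}+C_\eta(N+D)D .
$$
The term $\int g/F(u)$ cancels the one in (\ref{flight}).
\end{proof}

The second estimate allows an arbitrary loss of length, and assumes nothing on the intermediate curves.

\begin{lemma}\label{burst}
Let $h_n\le h$ for all $n$, $p\le q$, $\theta_q-\theta_p\le r^2$, $\Lambda\ge2$ and $L_q\ge\Lambda r$. Then
$$
H_{r^2}(X_q)\le H_{r^2}(X_p)+C_\eta\Lambda^4r^2\|G_{r^2}X_p''\|_2^2+\frac{C_\eta}\Lambda\Big(L_p-L_q+\frac{h^2}{r^2}L_0\Big).
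$$
\end{lemma}

\begin{proof}
Let $\Delta$ be the quantity in the last parentheses. We use (\ref{block}) with $\ell=r$. The right inverse $\psi_n(z)=\min\{s:\varphi_n(s)=z\}$ is increasing and does not decrease distances, and $\int f\circ\psi_n=\int f\varphi_n'\le\int f$ for periodic $f\ge0$. So $\psi=\psi_p\circ\dots\circ\psi_{q-1}$ satisfies
$$
\|Z_q-Z_p\circ\psi\|_1\le Cr\Delta .
$$
Divide $\R/L_q\mathbb Z$ into intervals $\tilde I_j=[z_j,z_{j+1}]$ of equal length $R\in[\Lambda r,2\Lambda r]$. Let $a_j=|Z_q-Z_p\circ\psi|(z_j)$. By averaging over translations of the grid, we may assume $\sum a_j\le C\Delta/\Lambda$. The intervals $I_j=[\psi(z_j),\psi(z_{j+1})]$ tile $\R/L_p\mathbb Z$, with $|I_j|\ge R$ and $\sum(|I_j|-R)=L_p-L_q$.

If $|I_j|>\Lambda R$, then $\int_{\tilde I_j}F(Z_q')\le2R\le4(|I_j|-R)/\Lambda$.

Otherwise, let $\tilde u_j$ and $u_j$ be the means of $Z_q'$ on $\tilde I_j$ and of $Z_p'$ on $I_j$. Comparing chords, we find $|u_j|\le|\tilde u_j|+(a_j+a_{j+1})/R$. As $F$ is a decreasing Lipschitz function of $|u|$, Jensen's inequality gives
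$$
\int_{\tilde I_j}F(Z_q')\le RF(\tilde u_j)\le|I_j|F(u_j)+C_\eta(a_j+a_{j+1}).
$$
By Taylor's formula at $u_j$ and Poincar\'e's inequality,
$$
|I_j|F(u_j)\le\int_{I_j}F(Z_p')+C_\eta|I_j|^2\int_{I_j}|Z_p''|^2,\qquad|I_j|\le2\Lambda^2r .
$$
We sum over $j$. It remains to note that $Z_q=G_{r^2}X_q$, that $\|Z_p''\|_2\le\|G_{r^2}X_p''\|_2$, and that $\int F(Z_p')\le H_{r^2}(X_p)+C_\eta r^2\|G_{r^2}X_p''\|_2^2$ by (\ref{dH}).
\end{proof}

\subsection{Absence of wiggles}
From now on $X_0$ and $T$ are fixed, and $h_n\le h$. For Theorem \ref{th1} we may assume $\theta_n\to\infty$, since $X_n$ depends only on finitely many durations. Define $n(\theta)$ by $\theta_{n(\theta)}\le\theta<\theta_{n(\theta)+1}$. We write $o(1)$ for quantities that vanish as $h\to0$, uniformly in the durations, all other parameters being fixed.

\begin{proposition}\label{nowiggle}
For every $\tau>0$, we have $\int_0^Te_\tau(X_{n(\theta)})\,d\theta\le4\tau L_0+o(1)$.
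\end{proposition}

\begin{proof}
We rescale so that $L_0=1$. Then $e_\tau\le H_\tau\le\eta+\sqrt{e_\tau}$ on each $X_n$. The mean $\bar X_n(s)$ of $X_n$ over $[s-h_n,s+h_n]$ satisfies $|\bar X_n-X_n|\le h$ and $h_n^2|\bar X_n''|^2=1-|A_{h_n}X_n'|^2$. So $\|\bar X_n''\|_2^2\le2D_n/h_n^2$. Using $\|G_\tau f\|_\infty\le C\tau^{-1/4}\|f\|_2$, we deduce, for each $\ell>0$,
\begin{equation}\label{good}
\|G_{\ell^2}X_n''\|_2^2\le\frac{4D_n}{h_n^2}+o(1),\qquad N(X_n)\le C\ell^{3/2}\frac{\sqrt{D_n}}{h_n}+Ch .
\end{equation}
The integral of $D_{n(\theta)}/h_{n(\theta)}^2$ over $\theta\ge0$ is at most $1/2$. By (\ref{concave}) and (\ref{good}), it is thus enough to find, for each $\eta$, some $\ell$ such that
\begin{equation}\label{goal}
\int_0^Te_{\ell^2}(X_{n(\theta)})\,d\theta\le(2T+1)\eta+o(1).
\end{equation}
We choose $\kappa$ small and $\Lambda$ large, then $M_0$ large, then $\ell$ small, and finally let $h\to0$.

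Call $n$ \emph{good} if $D_n\le Mh_n^2$, and let $\mathcal T_M$ be the sum of $h_n^2/2$ over the other indices. As $\int_0^\infty\mathcal T_M\,dM\le1/2$, there is $M\in[M_0,M_0^2]$, depending on the durations, such that
$$
M\mathcal T_M\le1/\log M_0 .
$$
In particular $\mathcal T_M\le1/M_0\le\eta$. By (\ref{good}), good indices satisfy $\|G_{\ell^2}X_n''\|_2^2\le5M$ and $N(X_n)\le\kappa\ell$. We follow $H_{\ell^2}$ along the good indices $q$ with $L_q\ge\eta$.

For the first of them, $\theta_q\le1/M_0$. We apply Lemma \ref{burst} with $p=0$ and $r^2=1/M_0\ge\ell^2$. With (\ref{dH}) and (\ref{concave}), it gives
$$
H_{\ell^2}(X_q)\le\eta+\sqrt{e_{1/M_0}(X_0)}+C_\eta\big(\Lambda^4e_{1/M_0}(X_0)+\Lambda^{-1}\big)+o(1).
$$
Here $e_{1/M_0}(X_0)\to0$ as $M_0\to\infty$, because $X_0$ is a fixed curve of unit speed.

Let now $p<q$ be consecutive good indices. If $L_p-L_q\le\kappa\ell$, Lemma \ref{step} gives $N(X_n)\le C\kappa\ell$ for $p\le n\le q$, and then
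$$
H_{\ell^2}(X_q)\le H_{\ell^2}(X_p)+C_\eta\kappa(L_p-L_q).
$$
There are at most $1/(\kappa\ell)$ other pairs. For these we take $r^2=\ell^2+\theta_q-\theta_p$. Then $r^2\le\ell^2+h^2+\mathcal T_M$, so $\Lambda r\le\eta\le L_q$. Lemma \ref{burst} and (\ref{dH}) give
$$
H_{\ell^2}(X_q)\le H_{r^2}(X_q)\le H_{\ell^2}(X_p)+C_\eta\Lambda^4Mr^2+C_\eta\frac{L_p-L_q}\Lambda+o(1).
$$
The sum of $r^2$ over these pairs is at most $\ell/\kappa+\mathcal T_M+o(1)$. So the total increase of $H_{\ell^2}$ after the first good index is at most
$$
C_\eta\Big(\kappa+\frac1\Lambda+\frac{\Lambda^4}{\log M_0}+\frac{\Lambda^4M_0^2\ell}\kappa\Big)+o(1).
$$
With our order of choices, we get $e_{\ell^2}(X_q)\le H_{\ell^2}(X_q)\le2\eta+o(1)$ for all good $q$ with $L_q\ge\eta$. If $L_q<\eta$, then $e_{\ell^2}(X_q)<\eta$. The remaining indices occupy a time at most $\eta$, and $e_{\ell^2}\le1$. This proves (\ref{goal}).
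\end{proof}

\subsubsection*{Proof of Theorem \ref{th1}}
Fix $\ell>0$ and let $h\le\ell$. By Proposition \ref{nowiggle} and averaging, some translate of the grid $\frac{\ell^2}2\mathbb Z$ meets $[0,T]$ at points $\vartheta_1<\vartheta_2<\cdots$ with
$$
\sum_je_{\ell^2}(X_{n(\vartheta_j)})\le8L_0+o(1).
$$
Given $n$ with $\theta_n\le T$, we use (\ref{error}) with the indices $0$, $n(\vartheta_j)$ for $\vartheta_j\le\theta_n$, and $n$. Since $e_{\ell^2}(X_0)\le L_0$ and $\sum_{i<n}\lambda_i\le CTh^2\ell^{-3}L_0$, we get
$$
\A(X_n,S_{\theta_n}X_0)\le C\ell L_0+o(1).
$$
As $\ell$ is arbitrary, the proof is complete.\qed

\subsection*{Remark: a resonant string}
In $\mathbb C^2$, start from the curve $\phi\mapsto(e^{i\phi},e^{im\phi}/m)$, and take $h_n=L_n/m$. This curve has length $2\sqrt2\pi$ and lies within $C/m$ of the unit circle for $\A$. Then $X_n$ is the curve $(R_ne^{i\phi},e^{im\phi}/m)$, with
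$$
R_{n+1}=R_n\cos(2\pi/m),\qquad h_n^2=(2\pi/m)^2(1+R_n^2).
$$
As $m\to\infty$, the radius obeys $dR/d\theta=-R/(1+R^2)$ instead of $dR/d\theta=-1/R$. So the convergence in Theorem \ref{th1} is not uniform over curves of bounded length.

\section{Analysis of the string with friction}\label{sec3}

\subsection{Global solutions and the energy coordinate}
Rescaling space and time by $\beta$, we may assume $\beta=1$. Set $\partial_s=\rho^{-1}\partial_\sigma$, $b=\partial_sX$, $v=\partial_tX$ and $p_\pm=b\pm v$. Then (\ref{friction}) becomes the diagonal hyperbolic system
$$
(\partial_t\mp\partial_s)p_\pm=|v|^2p_\pm\mp v,\qquad\partial_t\rho=-\rho|v|^2 .
$$
The constraints read $|p_\pm|=1$. They propagate, since the functions $|p_\pm|^2-1$ solve a linear homogeneous system. So $e^{-t}\le\rho/\rho|_{t=0}\le1$. As $[\partial_t,\partial_s]=|v|^2\partial_s$, the functions $\partial_sp_\pm$ solve a linear system with bounded coefficients along the characteristics. They are thus bounded on bounded time intervals, and so is $\partial_\sigma\rho$. By the usual $C^1$ continuation criterion, the smooth solution is global.

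We now use $s=\int_0^\sigma\rho$ as space variable. The former time derivative becomes $D_t=\partial_t+a\partial_s$, with $\partial_sa=-|v|^2$. The loop $X(t)$ is admissible, its period is the energy $E(t)$, and
$$
D_tX=v,\qquad\partial_tb+\partial_s(ab)=\partial_sv,\qquad\partial_tv+\partial_s(av)=\partial_sb-v .
$$
For periodic $f$, we have $\frac d{dt}\int f=\int(D_tf-|v|^2f)$. In particular $\int_0^\infty\|v\|_2^2dt\le E_0$.

If $\partial_tf+\partial_s(af)=g$ and $|f|\le1$, then
$$
D_t(K*f)-K*g=\int_\R K'(y)\big(a(s)-a(s-y)\big)f(s-y)\,dy .
$$
This is the commutator of DiPerna and Lions \cite{DL}. The same formula holds for $D_t(K*X)-K*v$, with $K,b$ in place of $K',f$. Since $\int|a(s)-a(s-y)|ds=|y|\|v\|_2^2$, we get
\begin{equation}\label{comm2}
\|D_t(K*f)-K*g\|_1\le[K]\|v\|_2^2,\quad\ \|D_t(K*X)-K*v\|_1\le\|v\|_2^2\int_\R|yK| .
\end{equation}

\subsection{Two estimates that are uniform in time}

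\begin{lemma}\label{uniform}
We have $\int_0^\infty e_1(X(t))dt\le CE_0$ and $\int_0^\infty\|G_1(v-\partial_sb)\|_1dt\le CE_0$.
\end{lemma}

\begin{proof}
For the first bound we use a cross term, in the manner of \cite{SK}. Let $K=(\frac12e^{-|y|})'$, whose symbol is $i\xi/(1+\xi^2)$. Its jump at $0$ does not contribute to the commutator. Set
$$
J=\int v\cdot K*b,\qquad I=\int\partial_sb\cdot K*b=\sum_\xi\frac{\xi^2}{1+\xi^2}|\hat b|^2 .
$$
Then $|J|\le E_0$, $\|K*b\|_2^2\le I$ and $\|K*\partial_sv\|_2\le\|v\|_2$. By (\ref{comm2}),
$$
\frac{dJ}{dt}\ge\int(\partial_sb-v)\cdot K*b+\int v\cdot K*\partial_sv-C\|v\|_2^2\ge\frac I2-C\|v\|_2^2 .
$$
So $\int_0^\infty I\,dt\le CE_0$. As $e_1(X)\le\|v\|_2^2+CI$, the first bound follows.

For the second one, let $\gamma(\tau,\xi)$ solve $\partial_\tau^2\gamma+\partial_\tau\gamma+\xi^2\gamma=0$, with $\gamma=0$ and $\partial_\tau\gamma=1$ at $\tau=0$. Let $P_\tau,Q_\tau$ be the kernels with symbols
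$$
\hat P_\tau=-i\xi e^{-\xi^2}\partial_\tau\gamma,\qquad\hat Q_\tau=-e^{-\xi^2}\partial_\tau^2\gamma .
$$
They satisfy $\partial_\tau P=Q'$ and $\partial_\tau Q=P'-Q$. By Appendix 2,
\begin{equation}\label{kernel2}
[P_\tau]+[Q_\tau]\le C(1+\tau)^{-3/2}.
\end{equation}
Fix $t_1$ and let $f(t)=P_{t_1-t}*b(t)+Q_{t_1-t}*v(t)$, so that $f(t_1)=G_1(v-\partial_sb)(t_1)$. In $D_tf$ all terms cancel except the commutators. Since $\frac d{dt}\|f\|_1\le\|D_tf\|_1$, we obtain
$$
\|f(t_1)\|_1\le\frac{CE_0}{(1+t_1)^{3/2}}+C\int_0^{t_1}\frac{\|v(t)\|_2^2}{(1+t_1-t)^{3/2}}\,dt .
$$
We conclude by integrating in $t_1$.
\end{proof}

\subsubsection*{Proof of Theorem \ref{th3}}
Let $t_0\le t\le t_1\le t_0+1$ and $Z(t)=G_{1+t_1-t}X(t)$. By (\ref{comm2}),
$$
\|D_tZ\|_1\le\|G_1(v-\partial_sb)\|_1+C\|v\|_2^2=:\lambda(t).
$$
Since $|\partial_sZ|\le1$, the homotopy $Z$ has area at most $\int_{t_0}^{t_1}\lambda$. Lemma \ref{heat} now gives
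$$
\A\big(G_1X(t_1),S_{t_1-t_0}G_1X(t_0)\big)\le Ce_1(X(t_0))+\int_{t_0}^{t_1}\lambda .
$$
By Lemma \ref{uniform}, $\int_0^\infty\lambda\le CE_0$, and there is $t_*\in(0,1]$ with $\sum_{j\ge0}e_1(X(t_*+j))\le CE_0$. Also $e_1(X(0))\le E_0$. We cut $[0,t]$ at the points $t_*+j$ and add the errors, to get
$$
\A(G_1X(t),S_tG_1X(0))\le CE_0 .
$$
Finally, $\A(X,G_1X)\le CE_0$ at all times, and the theorem follows.\qed

\subsection*{Remark: optimality}
Start from the unit horizontal circle in $\R^3$, with vertical velocity $1/2$. The string remains a horizontal circle, of bounded radius $R$ and height $z$. We have $\rho\,\partial_tz=\frac12\rho|_{t=0}e^{-\beta t}$, so $z\ge(1-e^{-\beta t})/(2\beta)$. Take $t=\beta/4$. Then Theorem \ref{th3} and (\ref{stokes}) with $\omega=x_1dx_2$ give $R^2\to1/2$ as $\beta\to\infty$. The flow stays at height $0$. So (\ref{stokes}) with $\omega=\arctan(x_3)\,x_1dx_2$, cut off for large $|x_1|$, shows that the error is at least $c/\beta$ for large $\beta$.

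\section{Appendix 1: the curve-shortening semigroup}

We prove Proposition \ref{flow}. Let $S^\epsilon_\theta X$ be the solution of (\ref{ramp}) with smooth $1$-periodic data. The curve $Y=(S^\epsilon_\theta X,\epsilon s)$ solves $\partial_\theta Y=\partial_s^2Y/|\partial_sY|^2$, which is (\ref{csf}) in $\R^d\times\R/\epsilon\mathbb Z$ up to a tangential motion. We use the following known fact (\cite[\S2]{AG}; \cite[\S2.3]{Pe} in any dimension): a smooth closed curve in this space, whose tangent has a positive last component, keeps this property under the flow and stays smooth for all times. Hence $S^\epsilon_\theta X$ is global and depends smoothly on $(X,\epsilon)$. It stays in the convex hull of $X$, and its length is at most $L+\epsilon$, where $L$ is the length of $X$.

Let now $X$ and $\epsilon$ depend smoothly on a parameter $r$. The field $W=(\partial_rS^\epsilon_\theta X,0)$ solves the linearized equation at $Y$, with source $-2\epsilon\epsilon'\partial_s^2Y/|\partial_sY|^4$. So its normal part $V$ solves the Jacobi equation of the flow,
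$$
\nabla_\theta V=\nabla_l^2V+(V\cdot k)k+f,\qquad f=-\frac{2\epsilon\epsilon'k}{|\partial_sY|^2}.
$$
Here $\nabla$ is the normal connection, $l$ is arclength, and time derivatives follow the normal motion, for which $\partial_\theta\,dl=-|k|^2dl$. With $U=(|V|^2+\alpha^2)^{1/2}$, $\alpha>0$, we get
$$
\frac d{d\theta}\int U\,dl=\int\Big(\frac{(V\cdot\nabla_lV)^2}{U^3}-\frac{|\nabla_lV|^2}U+\frac{(V\cdot k)^2}U-|k|^2U+\frac{V\cdot f}U\Big)dl\le\int|f|\,dl .
$$
Since $|\partial_sY|\ge\epsilon$, we have $\int|f|dl\le2|\epsilon'|\epsilon^{-1/2}(\int|k|^2dl)^{1/2}$. Also $\iint|k|^2dl\,d\theta\le L+\epsilon$. Letting $\alpha\to0$, we find
$$
\int|\partial_sS^\epsilon_\theta X\wedge\partial_rS^\epsilon_\theta X|\,ds\le\int|V|\,dl\le\int\big(|\partial_sX\wedge\partial_rX|+\epsilon|\partial_rX|\big)ds+2|\epsilon'|\sqrt{\frac{\theta(L+\epsilon)}\epsilon}.
$$

Keeping $X$ fixed, we deduce, for $\epsilon_1<\epsilon$,
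\begin{equation}\label{cauchy}
\A(S^\epsilon_\theta X,S^{\epsilon_1}_\theta X)\le4\sqrt{\epsilon\theta(L+\epsilon)} .
\end{equation}
By (\ref{affine}) and Ascoli's theorem, the loops of length at most $L+\epsilon$ in a closed ball form a compact set for $\A$. So the limit $S_\theta X$ exists and is represented by a loop of length at most $L$.

Keeping $\epsilon$ fixed and then letting it vanish, we see that $\A(S_\theta X_0,S_\theta X_1)$ is at most the area of any smooth homotopy from $X_0$ to $X_1$. By mollification of homotopies, $S_\theta$ is a contraction on smooth loops. By mollification of loops and the same compactness, it extends to all loops. The semigroup property passes to the limit, because (\ref{cauchy}) depends on $X$ only through its length. The two invariance properties are clear from (\ref{ramp}).

Near an immersed loop, (\ref{ramp}) is uniformly parabolic for $0\le\epsilon\le1$. So $S_\theta$ agrees with the classical flow for a short time and, by the semigroup property, as long as the latter is smooth.

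Finally, the classical flow takes $Z(\theta)$ to $Z(\theta)+\delta k+O(\delta^2)$ in a short time $\delta$. The affine homotopy then gives
$$
\A(Z(\theta+\delta),S_\delta Z(\theta))\le\delta\int|(\partial_\theta Z-k)\wedge\partial_sZ|\,ds+O(\delta^2),
$$
uniformly in $\theta$. Adding these errors and letting $\delta\to0$ gives (\ref{residual}), as in the error formula for Lipschitz semigroups of \cite{Bre}.

\section{Appendix 2: kernel estimates}

Let $m\ge1$, and suppose that the symbol of $K$ satisfies
\begin{equation}\label{symbol}
|\partial_\xi^i\hat K(\xi)|\le Cm^{(i-3)/2}e^{-cm\xi^2}+Ce^{-cm-c\xi^2},\qquad i=0,1,2 .
\end{equation}
Take $f=K$, or $f=yK'$, whose symbol is $-\partial_\xi(\xi\hat K)$. In both cases $\|\hat f\|_2\le Cm^{-7/4}$ and $\|\partial_\xi\hat f\|_2\le Cm^{-5/4}$, with norms taken on $\R$. The Carlson-Beurling inequality $\|f\|_1^2\le C\|\hat f\|_2\|\partial_\xi\hat f\|_2$ gives $[K]\le Cm^{-3/2}$. If $K$ is random and (\ref{symbol}) holds in root mean square, the same argument and H\"older's inequality give $\E[K]\le Cm^{-3/2}$.

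To prove (\ref{kernel1}), take $m=1+n-j$. The symbol is $(i\xi)^3e^{-\xi^2}\Pi$, where $\Pi$ is a product of $m-1$ independent factors $\cos(h_i\xi)$. Each factor has mean square at most $e^{-c\min(1,\xi^2)}$, and its first two derivatives are bounded by $|\xi|$ and $1$. So the root mean squares of $\Pi,\Pi',\Pi''$ are at most $Ce^{-cm\min(1,\xi^2)}$ times $1$, $m|\xi|$ and $m+m^2\xi^2$ respectively. This gives (\ref{symbol}).

To prove (\ref{kernel2}), take $m=1+\tau$. We have
$$
\gamma=\frac{e^{z_+\tau}-e^{z_-\tau}}{z_+-z_-},\qquad z_\pm=-\tfrac12\pm\sqrt{\tfrac14-\xi^2},
$$
which is an entire function of $\xi$. For $|\xi|\ge1/4$, both roots have real part at most $-1/16$. There, each derivative of $\gamma$ is bounded by $e^{-c\tau}$ times a polynomial in $|\xi|$. For $|\xi|\le1/4$, the roots are smooth and separated, $z_-\le-1/2$, and $z_+=-\xi^2+O(\xi^4)\le-\xi^2$. There, up to terms whose derivatives are $O(e^{-c\tau})$, both $\hat P_\tau$ and $\hat Q_\tau$ equal $\xi^3e^{z_+\tau}$ times a smooth function of $\xi$. This again gives (\ref{symbol}).

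\end{document}
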